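\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Stable extremal domains in the 2-sphere]{A short proof that stable extremal domains in the 2-sphere are geodesic disks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Cavalcante and Nunes that a stable extremal domain for the first Dirichlet eigenvalue in the round 2-sphere is a geodesic disk. We show that the first eigenfunction is invariant under the rotations about a point where it attains its maximum. Since this point belongs to the domain, annuli need no separate treatment.
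\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a relatively compact domain with smooth boundary in a Riemannian manifold, and let $\lambda_1(\Omega)$ be the lowest eigenvalue of the Laplacian on $\Omega$ under the Dirichlet condition. When the volume is prescribed, $\lambda_1$ is smallest on geodesic balls, both in $\mathbb{R}^n$ (Faber \cite{Faber}, Krahn \cite{Krahn}) and in $\mathbb{S}^n$ (Sperner \cite{Sperner}). The critical points of this constrained problem are called \textit{extremal domains} \cite{PS}. They are the domains whose first eigenfunction has constant normal derivative along the boundary. An extremal domain is \textit{stable} when the constrained second variation of $\lambda_1$ is nonnegative.

An extremal domain in $\mathbb{R}^n$ is a ball by Serrin's theorem \cite{Serrin}. Kumaresan and Prajapat \cite{KP} reached the same conclusion in hyperbolic space and inside a hemisphere, and Espinar and Mazet \cite{EM} did so for simply connected domains of $\mathbb{S}^2$. Without such restrictions $\mathbb{S}^2$ contains many other extremal domains, among them the bands symmetric about an equator and the examples of Hines, Kolesar and McGrath \cite{HKM}, with arbitrarily many boundary components. Cavalcante and Nunes showed that stability excludes all of them.

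\begin{theorem}[{\cite[Theorem 1.1]{CN}}]\label{main}
Every stable extremal domain of the round sphere $\mathbb{S}^2$ is a geodesic disk.
\end{theorem}

The model for this statement is the classification of stable hypersurfaces of constant mean curvature by Barbosa, do Carmo and Eschenburg \cite{BdCE}. Kitano \cite{Kitano} has recently proved the corresponding result in $\mathbb{S}^n$ for $n\geq 3$. His test functions do not cover $n=2$, and for that case he refers to \cite{CN}.

The proof in \cite{CN} has three parts. A second variation formula is obtained by varying the pulled-back metric. Next, an axis is chosen by inscribing disks in the complement of a boundary curve, and the nodal domains of the associated Jacobi function are counted by applying the Gauss--Bonnet theorem to each of them. This shows that $\Omega$ is a disk or a rotational annulus. Finally, the equatorial annuli are shown to be unstable, by an eigenvalue estimate for the thin ones and an explicit test function for the thick ones.

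In this note we take the axis through a maximum point $p$ of the first eigenfunction $\varphi$. If $X$ generates the rotations about $p$, then $X$ and $\nabla\varphi$ both vanish at $p$, so the Jacobi function $X\varphi$ vanishes there to second order. By the Jordan curve theorem, this is incompatible with stability unless $X\varphi\equiv0$. This replaces the nodal count and requires no information about the nodal set near $\partial\Omega$. It also removes the third part altogether, because a rotationally symmetric domain that contains its center is a disk. The first part is replaced by a few lines of computation on the boundary, so that no result of \cite{CN} is assumed. Besides Green's formula and basic properties of $H^1$, we use only the smooth dependence of a simple eigenpair on the domain, the analyticity of solutions of $\Delta u+\lambda u=0$, and the Jordan curve theorem.

We close this introduction by recording the origin of these ideas. The plan of combining a rotational Jacobi function with Courant's nodal argument is that of \cite{CN}. It goes back to Ros and Vergasta \cite{RV} and Ros and Souam \cite{RS}, who used, for constant mean curvature surfaces in a ball, a rotation whose Jacobi function vanishes at a point together with its gradient. That such a zero forces a third nodal domain in genus zero is an observation of Cheng \cite{Cheng}. It has been applied to derivatives of solutions of semilinear equations in the plane, for instance in \cite{CC} and \cite[Section 6]{WW}. Our contribution is the choice of the axis from the eigenfunction, and the resulting shortening of the proof.

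\section{Definitions and the first variation of $\lambda_1$}\label{first}

Throughout, $\Omega\subset\mathbb{S}^2$ is a connected open set with smooth nonempty boundary, which may have any number of components. We write $\nu$ for the outward unit normal, $T$ for a unit tangent to $\partial\Omega$, and $\kappa$ for the geodesic curvature, so that $\nabla_T\nu=\kappa T$.

A smooth vector field $V$ on $\mathbb{S}^2$, with flow $f_t$, defines a \textit{deformation} $\Omega_t=f_t(\Omega)$. It is \textit{volume preserving} if $\area(\Omega_t)=\area(\Omega)$ for all small $t$. Let $\lambda(t)=\lambda_1(\Omega_t)$, and let $\varphi_t$ be the positive first eigenfunction of $\Omega_t$ with unit $L^2$ norm. We abbreviate $\lambda=\lambda(0)$ and $\varphi=\varphi_0$. Since the first eigenvalue is simple, the implicit function theorem shows that $\lambda(t)$ is smooth and that $\varphi_t(f_t(x))$ is smooth in $(t,x)$, up to the boundary. In particular, $\dot\varphi=\partial_t\varphi_t|_{t=0}$ belongs to $C^\infty(\overline\Omega)$.

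\begin{definition}
The domain $\Omega$ is \textit{extremal} if $\lambda'(0)=0$ for every volume preserving deformation. It is \textit{stable} if, moreover, $\lambda''(0)\geq0$ for every such deformation.
\end{definition}

Differentiating $\Delta\varphi_t+\lambda(t)\varphi_t=0$ in $\Omega_t$ and $\varphi_t\circ f_t=0$ on $\partial\Omega$ gives
\begin{equation}\label{linearized}
\Delta\dot\varphi+\lambda\dot\varphi=-\lambda'(0)\varphi\quad\text{in }\Omega,
\qquad
\dot\varphi=-V\varphi\quad\text{on }\partial\Omega.
\end{equation}
Multiplying the first equation by $\varphi$ and using Green's formula, we recover Hadamard's formula \cite{GS,EI} at $t=0$. Since any $\Omega_t$ may be taken as the initial domain, it holds for all $t$:
\begin{equation}\label{hadamard}
\lambda'(t)=-\int_{\partial\Omega_t}|\nabla\varphi_t|^2\langle V,\nu_t\rangle\,d\ell,
\end{equation}
where $\nu_t$ is the outward unit normal of $\Omega_t$.

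\begin{lemma}\label{realization}
If $v\in C^\infty(\partial\Omega)$ and $\int_{\partial\Omega}v\,d\ell=0$, then there is a volume preserving deformation with $V=v\nu$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Near $\partial\Omega$, use arc length $s$ and signed distance $\rho$ as coordinates, with $\partial_\rho=\nu$ on $\partial\Omega$. The area element is $J\,ds\,d\rho$, where $J(s,0)=1$. Choose $V$ equal to $v(s)J^{-1}\partial_\rho$ in a neighborhood of $\partial\Omega$. There $\dive V=0$, and for small $t$ the sets $\Omega_t$ and $\Omega$ agree outside this neighborhood. Hence
\[
\frac{d}{dt}\area(\Omega_t)=\int_{\Omega_t}\dive V\,da=\int_{\Omega}\dive V\,da=\int_{\partial\Omega}v\,d\ell=0.\qedhere
\]
\end{proof}

From now on $\Omega$ is extremal. By \eqref{hadamard} and Lemma \ref{realization}, $|\nabla\varphi|$ is constant on $\partial\Omega$. As $\partial_\nu\varphi\leq0$ and $\int_{\partial\Omega}\partial_\nu\varphi\,d\ell=-\lambda\int_\Omega\varphi\,da<0$, there is a constant $c<0$ with $\nabla\varphi=c\nu$ on $\partial\Omega$. Differentiating along the boundary, we find $\nabla^2\varphi(T,\nu)=0$ and $\nabla^2\varphi(T,T)=c\kappa$. Since $\Delta\varphi=0$ on $\partial\Omega$, also $\nabla^2\varphi(\nu,\nu)=-c\kappa$. Thus, for every vector field $Y$,
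\begin{equation}\label{hessian}
\nabla^2\varphi(Y,\nu)=-\kappa\,Y\varphi\quad\text{on }\partial\Omega.
\end{equation}

\section{The stability inequality and Jacobi functions}\label{second}

For $h,u\in H^1(\Omega)$, set
\[
S(h,u)=\int_\Omega\big(\langle\nabla h,\nabla u\rangle-\lambda hu\big)\,da+\int_{\partial\Omega}\kappa hu\,d\ell.
\]
If $h\in C^\infty(\overline\Omega)$ solves $\Delta h+\lambda h=0$, then Green's formula gives
\begin{equation}\label{green}
S(h,u)=\int_{\partial\Omega}(\partial_\nu h+\kappa h)\,u\,d\ell.
\end{equation}

The next inequality is the necessary half of the stability criterion of \cite{CN}; for Euclidean second variation formulas see \cite{GS,Shimakura}. We derive it by the classical method of shape derivatives \cite{HP}, and pass from $\dot\varphi$ to a general test function as in \cite{CN}.

\begin{proposition}\label{inequality}
If $\Omega$ is stable, then $S(u,u)\geq0$ for every $u\in H^1(\Omega)$ with $\int_{\partial\Omega}u\,d\ell=0$.
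\end{proposition}

\begin{proof}
We may assume $u\in C^\infty(\overline\Omega)$, by approximating in $H^1$ and subtracting the boundary means. Take the deformation given by Lemma \ref{realization} for $v=-u/c$. Since $\lambda'(0)=0$, \eqref{linearized} says that $\Delta\dot\varphi+\lambda\dot\varphi=0$ in $\Omega$ and $\dot\varphi=-V\varphi=-cv=u$ on $\partial\Omega$.

The area is constant, so $\int_{\partial\Omega_t}\langle V,\nu_t\rangle\,d\ell=0$, and \eqref{hadamard} can be written as
\[
\lambda'(t)=-\int_{\partial\Omega_t}\big(|\nabla\varphi_t|^2-c^2\big)\langle V,\nu_t\rangle\,d\ell.
\]
Pull this integral back to $\partial\Omega$ by $f_t$. The factor in parentheses vanishes at $t=0$, so only its derivative contributes to $\lambda''(0)$. By \eqref{hessian}, this derivative is
\[
2\langle\nabla\dot\varphi,\nabla\varphi\rangle+2\nabla^2\varphi(V,\nabla\varphi)=2c\,(\partial_\nu\dot\varphi+\kappa\dot\varphi).
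\]
Using $-cv=\dot\varphi$ and \eqref{green}, we obtain
\[
0\leq\lambda''(0)=2\int_{\partial\Omega}(\partial_\nu\dot\varphi+\kappa\dot\varphi)\,\dot\varphi\,d\ell=2S(\dot\varphi,\dot\varphi).
\]
The function $z=u-\dot\varphi$ vanishes on $\partial\Omega$. Hence $S(\dot\varphi,z)=0$ by \eqref{green}, and $S(z,z)\geq0$ because $\lambda$ is the first Dirichlet eigenvalue. Therefore $S(u,u)=S(\dot\varphi,\dot\varphi)+S(z,z)\geq0$.
\end{proof}

We call $w\in C^\infty(\overline\Omega)$ a \textit{Jacobi function} if $\Delta w+\lambda w=0$ in $\Omega$ and $\partial_\nu w+\kappa w=0$ on $\partial\Omega$. By \eqref{green}, such a function satisfies $S(w,u)=0$ for all $u\in H^1(\Omega)$. Part (ii) below is Courant's nodal domain argument, adapted to the constraint.

\begin{lemma}\label{jacobi}
Let $\Omega$ be a stable extremal domain.
\begin{itemize}
\item[(i)] If $X$ is a Killing field of $\mathbb{S}^2$, then $X\varphi$ is a Jacobi function.
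\item[(ii)] If a Jacobi function $w$ changes sign, then the subsets $\{w>0\}$ and $\{w<0\}$ of $\Omega$ are both connected.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The equation in $\Omega$ holds because $X$ commutes with $\Delta$. On $\partial\Omega$, since $\nabla X$ is skew-symmetric, \eqref{hessian} gives
\[
\partial_\nu(X\varphi)=\nabla^2\varphi(X,\nu)+c\langle\nabla_\nu X,\nu\rangle=-\kappa\,X\varphi.
\]

(ii) By symmetry it suffices to treat $\{w>0\}$. Suppose that it has two distinct components $D_1$ and $D_2$, and put $w_i=w\mathbf{1}_{D_i}$. Since $w=0$ on $\Omega\cap\partial D_i$, the function $w_i$ is locally Lipschitz, with bounded gradient $\mathbf{1}_{D_i}\nabla w$. It therefore extends to a Lipschitz function on $\overline\Omega$, and the identities $w_1w_2=0$ and $w_i^2=ww_i$ persist on $\partial\Omega$. It follows that
\[
S(w_1,w_2)=0\qquad\text{and}\qquad S(w_i,w_i)=S(w,w_i)=0.
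\]
Choose a nontrivial combination $u=a_1w_1+a_2w_2$ with $\int_{\partial\Omega}u\,d\ell=0$. Then $S(u,u)=0$, so for $\zeta\in C_c^\infty(\Omega)$ and $t\in\mathbb{R}$, Proposition \ref{inequality} yields
\[
0\leq S(u+t\zeta,u+t\zeta)=2t\,S(u,\zeta)+t^2S(\zeta,\zeta).
\]
Thus $S(u,\zeta)=0$. This means that $u$ is a weak solution of $\Delta u+\lambda u=0$, and so it is real analytic in $\Omega$. But $u$ vanishes on the nonempty open set $\{w<0\}$ and $\Omega$ is connected. Hence $u\equiv0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\Omega$ be a stable extremal domain and let $p\in\Omega$ be a maximum point of $\varphi$. Let $X(x)=p\times x$ be the Killing field that generates the rotations about $p$, and consider the Jacobi function
\[
w=X\varphi=\langle X,\nabla\varphi\rangle.
\]
Both $X$ and $\nabla\varphi$ vanish at $p$, so $w(p)=0$ and $\nabla w(p)=0$. We claim that $w\equiv0$.

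Suppose not. Being analytic, $w$ then vanishes at $p$ to a finite order $k\geq2$. In stereographic coordinates centered at $p$, with polar coordinates $(r,\theta)$, the equation for $w$ reads $\Delta_{\mathbb{R}^2}w=-4\lambda(1+r^2)^{-2}w$. The right-hand side is $O(r^k)$, so the degree $k$ term in the Taylor series of $w$ is a harmonic polynomial. After rotating the coordinates,
\[
w=Ar^k\cos k\theta+O(r^{k+1}),\qquad A>0.
\]
Since $k\geq2$, the geodesic segments
\[
\sigma_j=\{0<r\leq\delta,\ \theta=j\pi/k\},\qquad j=0,1,2,3,
\]
are distinct and leave $p$ in this cyclic order. For small $\delta$ we have $w>0$ on $\sigma_0\cup\sigma_2$ and $w<0$ on $\sigma_1\cup\sigma_3$.

By Lemma \ref{jacobi}, the open set $\{w>0\}$ is connected. It therefore contains a simple polygonal arc from $\sigma_0$ to $\sigma_2$, which we may shorten so that it meets these segments only at its endpoints. Closing the arc through $p$ along $\sigma_2$ and $\sigma_0$, we get a Jordan curve $\Gamma$ on which $w\geq0$. This curve cuts a small disk around $p$ into two sectors, one meeting $\sigma_1$ and the other meeting $\sigma_3$. By the Jordan curve theorem, $\mathbb{S}^2\setminus\Gamma$ has two components, each with $p$ on its boundary, so the two sectors lie in different components. The set $\{w<0\}$ avoids $\Gamma$ and meets both sectors, hence it is disconnected. This contradicts Lemma \ref{jacobi} and proves the claim.

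Now let $B$ be the largest open geodesic disk centered at $p$ and contained in $\Omega$. Since $X\varphi\equiv0$, the function $\varphi$ is constant on the circle $\partial B$. This circle touches $\partial\Omega$, so the constant is zero. As $\varphi>0$ in $\Omega$, the connected set $\Omega$ does not meet $\partial B$. Therefore $\Omega=B$. \qed

\end{document}
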